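\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Rs}{{\rm(R$^*$)}}
\newcommand{\QED}{\hfill{\it Q.E.D.}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\bf On Existence and Uniqueness of Equilibrium\\ in Large Population Games}
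\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyashita and Ui (2024) study Bayesian games with linear best responses and an arbitrary measure space of agents. They give a sufficient condition and a necessary condition for the equilibrium to be unique under every signal structure, and the two differ when interactions are directed. We close this gap. Uniqueness holds in all information environments if and only if the identity minus the interaction operator becomes coercive after multiplication by a bounded weight. The same condition is necessary and sufficient for an equilibrium to exist in all environments in which best responses are measurable. The population may have atoms, and competing equilibria need not be jointly measurable. We also determine what changes when actions are only required to have finite means. If no agent enters her own aggregate, uniqueness then requires exactly one further condition: the absolute value of the interaction kernel has spectral radius at most one.
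\end{abstract}

\section{Introduction}

\subsection{Uniqueness across Information Environments}

An analyst often knows how agents' payoffs are linked but not what the agents know. She would then like a condition on payoffs alone under which the game has exactly one equilibrium, whatever the signals are. The following variant of the beauty contest of Morris and Shin (2002) serves as our running example.

\begin{example}
Each agent $i\in[0,1]$ observes a signal and chooses
\[
a_i=r_i\,\E_i\Bigl[\int_0^1 a_j\d j\Bigr]+\E_i[\theta],
\]
where $\E_i$ is her conditional expectation and $\theta$ is a random state. The coordination motive $r_i$ is square integrable in $i$. It may be positive for some agents and negative for others.
\end{example}

Miyashita and Ui (2024), henceforth MU, interpret such aggregates as Pettis integrals and allow an arbitrary square-integrable interaction kernel $R$. Their main result on equilibrium, Proposition~6, has two parts. If the numerical range of $R$ lies below $1$, a condition they call (R1), then any two equilibria with jointly measurable cross moments coincide. If $R$ has a real eigenvalue of at least $1$, so that their condition (R2) fails, then some signal structure yields either no equilibrium or a continuum of them. The two conditions agree for undirected kernels but not in general. In Example~1 they read
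\[
\text{(R1):}\quad \int r_i\d i+\Bigl(\int r_i^2\d i\Bigr)^{1/2}<2,
\qquad\qquad
\text{(R2):}\quad \int r_i\d i<1 .
\]
MU also leave existence open. They point out that the Hilbert space argument used for finitely many agents does not apply directly, because spaces of Pettis integrable processes are incomplete.

\subsection{An Exact Condition}

We show that both questions are settled by one condition, \Rs, which is a weighted version of (R1). When each agent's influence on her own aggregate is less than one, it says that (R1) holds after a bounded change of the units in which each agent's action is measured. In Example~1 it reads $\int\max\{r_i,0\}\d i<1$.

Proposition~\ref{prop_main} states that \Rs\ is equivalent to uniqueness in all information environments. It is also equivalent to existence in all environments in which best responses to regular strategy profiles are regular. The result covers every population and every kernel allowed by MU, and it dispenses with their joint measurability hypothesis. Proposition~\ref{prop_fail} sharpens their ``none or a continuum'' conclusion. Suppose that \Rs\ fails and the state is common and non-degenerate. Then some signal structure has no equilibrium, and another has a continuum of them unless no signal structure has any.

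The remaining restriction in the model is that actions have finite variance. Proposition~\ref{prop_mean} shows that it cannot be removed, and it gives the exact condition for uniqueness among profiles with finite means. In the symmetric game $r_i\equiv r$, uniqueness in all environments holds for $r<1$ with finite variances, but only for $-1\le r<1$ with finite means.

Several ingredients have precedents. Weighted monotonicity goes back to Rosen (1965). For finitely many agents, Ui (2016) shows that it is sufficient for the existence and uniqueness of a Bayesian Nash equilibrium; see also Radner (1962) for teams and Parise and Ozdaglar (2019) for network games. For matrices, \Rs\ with positive weights is Lyapunov diagonal stability, and our Lemma~\ref{lem_alt} extends the theorem of the alternative of Barker, Berman and Plemmons (1978) to integral operators. The separation of aggregate from idiosyncratic risk follows Al-Najjar (1995). Realizing second moments by Gaussian signals follows Bergemann and Morris (2013) and MU. For a continuum of heterogeneous agents, the closest existence result we know is that of Miyashita (2024), which concerns affine equilibria of generic Gaussian games.

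Section~\ref{sec_pettis} collects what we need about Pettis integrals. Section~\ref{sec_eq} contains the main result, Section~\ref{sec_mean} treats finite means, and Section~\ref{sec_conc} concludes. Proofs are in the appendixes.

\section{Pettis Integral}\label{sec_pettis}

The agents form a complete probability space $(T,\Sigma,\nu)$. We split $T$ into at most countably many disjoint atoms and an atomless part $T_c$. Either may be absent, so finite populations are included. The inner product and norm of $\calL_2(\nu)$ are $\langle\cdot,\cdot\rangle_\nu$ and $\|\cdot\|_\nu$. Joint measurability refers to $\Sigma\otimes\Sigma$.

Let $X$ be the Hilbert space of square-integrable random variables on a probability space $(\Omega,\Pi,\P)$, with $\langle y,z\rangle=\E[yz]$ and norm $\|\cdot\|$. A \emph{process} is a map $f:T\to X$. Following MU, we call it \emph{regular} if it satisfies the following conditions.
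\begin{enumerate}[\rm (Q1).]
\item The function $(s,t)\mapsto\langle f(s),f(t)\rangle$ is jointly measurable.
\item $\|f\|_\nu^2:=\int\|f(t)\|^2\d\nu(t)<\infty$.
\end{enumerate}
By Proposition~1 of MU, (Q1) implies \emph{weak measurability}: $t\mapsto\langle y,f(t)\rangle$ is measurable for every $y\in X$. Note that (Q1) is preserved under pointwise limits of sequences.

A sum of regular processes need not satisfy (Q1), so we work with their linear span $\calD$. Each $f\in\calD$ is weakly measurable and satisfies $\|f(\cdot)\|\le m$ for some $m\in\calL_2(\nu)$. For $\psi\in\calL_2(\nu)$, the \emph{Pettis integral} $\int\psi f\d\nu$ is the element of $X$ that represents the bounded functional $y\mapsto\int\psi(t)\langle y,f(t)\rangle\d\nu(t)$. Its norm is at most $\|\psi\|_\nu\|m\|_\nu$.

Fix an orthonormal basis $\{e_k\}$ of $X$, which may be uncountable. We write $a\cdot b$ and $|a|$ for the inner product and norm of $\ell_2$.

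\begin{lemma}\label{lem_load}
Let $f\in\calD$ and $u_k(t)=\langle f(t),e_k\rangle$. There is a countable set $I$ such that $u_k=0$ a.e.\ for each $k\notin I$. For any such $I$, the function $u=(u_k)_{k\in I}$ belongs to $\calL_2(\nu;\ell_2)$, and the following hold.
\begin{enumerate}[\rm i).]
\item $\int\psi f\d\nu=\sum_{k\in I}\langle\psi,u_k\rangle_\nu\,e_k$ for every $\psi\in\calL_2(\nu)$.
\item $|u(t)|\le\|f(t)\|$ for all $t$. On each atom, $f$ is a.e.\ constant and $|u(t)|=\|f(t)\|$ a.e.
\end{enumerate}
\end{lemma}

We call $u$ the \emph{loading} of $f$. It is the only part of $f$ that aggregates depend on. The difference $\|f(t)\|^2-|u(t)|^2$ is idiosyncratic variance, which is essentially confined to $T_c$.

\section{Equilibrium Analysis}\label{sec_eq}

\subsection{Setup}

The model is that of MU. A \emph{payoff structure} is a jointly measurable $R:T^2\to\R$ such that $\varrho(t):=\|R(t,\cdot)\|_\nu$ is finite for every $t$ and $\varrho\in\calL_2(\nu)$. We write
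\[
\bR f(t)=\int R(t,s)f(s)\d\nu(s)
\]
for real functions, for $\ell_2$-valued functions, and for processes in $\calD$. As an operator on $\calL_2(\nu)$, $\bR$ is Hilbert--Schmidt and hence compact. If $f,q\in\calD$ have loadings $u,v$ with a common index set and $\|f(\cdot)\|\le m$, then by Lemma~\ref{lem_load},
\begin{equation}\label{eq_load}
\langle q(t),\bR f(t)\rangle=v(t)\cdot\bR u(t)
\quad\text{and}\quad
\|\bR f(t)\|\le\varrho(t)\|m\|_\nu,\qquad\forall t\in T.
\end{equation}
The \emph{self-weight} of an atom $A$ is $r_A=\langle\1_A,\bR\1_A\rangle_\nu/\nu(A)$. It is zero in the usual finite network games.

An \emph{information environment} consists of a regular \emph{state process} $\theta$ and a \emph{signal structure} $\{x(t)\}_{t\in T}$ of random elements. As in MU, the probability space may be enlarged when a signal structure is constructed. Put $\E_t=\E[\,\cdot\mid x(t)]$. A \emph{strategy profile} is a process $f$ such that each $f(t)$ is $x(t)$-measurable. An \emph{equilibrium} is a regular strategy profile satisfying
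\begin{equation}\label{eq_br}
f(t)=\bB f(t):=\E_t\bigl[\bR f(t)+\theta(t)\bigr],\qquad\forall t\in T.
\end{equation}
Two equilibria are the same if they agree almost surely for every $t$.

Existence requires some measurability of the signals. Suppose that $R=0$ and a common state with mean zero and positive variance is revealed exactly to a non-measurable set of agents. Then the only solution of \eqref{eq_br} is not regular. We ask only that the best-response map be defined on regular profiles.

\begin{definition}
An information environment is \emph{admissible} (for $R$) if $\bB f$ is regular for every regular strategy profile $f$. It is \emph{measurable} if the signals take values in a common space with a countably generated $\sigma$-algebra and, for all measurable sets $B,C$ of signals, the functions
\[
(s,t)\mapsto\P\bigl(x(s)\in B,\ x(t)\in C\bigr)
\quad\text{and}\quad
t\mapsto\E\bigl[\theta(t)\1_{\{x(t)\in B\}}\bigr]
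\]
are jointly measurable and measurable, respectively.
\end{definition}

\begin{lemma}\label{lem_adm}
A measurable information environment is admissible for every payoff structure.
\end{lemma}

\subsection{Weighted Numerical Range}

The first two conditions below are those of MU, and the third is ours.
\begin{enumerate}
\item[(R1).] $\langle\phi,\bR\phi\rangle_\nu<\|\phi\|_\nu^2$ for every nonzero $\phi\in\calL_2(\nu)$.
\item[(R2).] Every real eigenvalue of $\bR$ is less than $1$.
\item[\Rs.] There are a bounded measurable $w:T\to\R$ and $\varepsilon>0$ such that
\[
\langle w\phi,\ \phi-\bR\phi\rangle_\nu\ge\varepsilon\|\phi\|_\nu^2,\qquad\forall\phi\in\calL_2(\nu).
\]
\end{enumerate}
We impose no sign on $w$, because its sign is determined automatically. Let $R^\top(s,t)=R(t,s)$, with the null set of rows that are not square integrable replaced by zeros. This is a payoff structure, and $\bR^\top$ is the adjoint of $\bR$.

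\begin{lemma}\label{lem_w}
Under \Rs, we have $w\ge\varepsilon$ a.e.\ on $T_c$ and $(1-r_A)w\ge\varepsilon$ a.e.\ on each atom $A$. Hence $|w|$ is essentially bounded away from zero, and $w$ is negative only on the finitely many atoms with $r_A>1$. Moreover, $R$ satisfies \Rs\ if and only if $R^\top$ does.
\end{lemma}

The next lemma says what a failure of \Rs\ provides.

\begin{lemma}\label{lem_alt}
Condition \Rs\ fails if and only if there is a nonzero $u\in\calL_2(\nu;\ell_2)$ such that
\begin{equation}\label{eq_alt}
|u(t)|^2\le u(t)\cdot\bR u(t)\quad\text{a.e., with equality a.e.\ on each atom.}
\end{equation}
\end{lemma}

In finite dimensions this follows from separation alone. In general, separation gives only approximate solutions, whose mass may escape in the limit. Compactness of $\bR$ prevents all of it from escaping. The part that does escape produces the slack in \eqref{eq_alt}, and it will reappear as idiosyncratic noise in the signals.

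\subsection{Existence and Uniqueness of Equilibrium}

We can now state the main result.

\begin{proposition}\label{prop_main}
For any payoff structure $R$, the following are equivalent.
\begin{enumerate}[\rm (a).]
\item $R$ satisfies \Rs.
\item Every information environment has at most one equilibrium.
\item Every admissible information environment has at least one equilibrium.
\end{enumerate}
In this case, every equilibrium satisfies $\|f\|_\nu\le\varepsilon^{-1}\|w\|_\infty\|\theta\|_\nu$.
\end{proposition}

For uniqueness, we show that the inequality in \Rs\ passes from real functions to processes, because idiosyncratic variance only adds to its left-hand side. For existence, we apply the Lax--Milgram theorem in an abstract completion of a space of regular profiles. This yields approximate equilibria. Their best responses converge agent by agent, so the incompleteness noted by MU does no harm.

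The converse implications hold in a stronger form, in which only the signals are chosen. We say that $\theta$ has \emph{aggregate uncertainty} if every set of positive measure has a measurable subset $M$ for which $\int\1_M\theta\d\nu$ has positive variance. A common state with positive variance has this property.

\begin{proposition}\label{prop_fail}
Suppose that \Rs\ fails, and fix any state process $\theta$.
\begin{enumerate}[\rm i).]
\item If some signal structure has an equilibrium, then there is a measurable environment with state $\theta$ that has a continuum of equilibria. Its signals are one-dimensional, jointly normal, and independent of $\theta$.
\item If $\theta$ has aggregate uncertainty, then there is a measurable environment with state $\theta$ that has no equilibrium.
\end{enumerate}
\end{proposition}

Part ii) needs some hypothesis on $\theta$, since $f=0$ is always an equilibrium when $\theta=0$.

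\subsection{Special Payoff Structures}

Write $\rho(Q)$ for the spectral radius of the operator with kernel $Q$, and $|R|$ for the kernel $|R(s,t)|$.

\begin{corollary}\label{cor}
Suppose that $r_A<1$ for every atom $A$.
\begin{enumerate}[\rm i).]
\item \Rs\ holds if and only if $R_d(s,t)=d(s)R(s,t)/d(t)$ satisfies {\rm(R1)} for some measurable $d>0$ with $d$ and $1/d$ bounded. Moreover, {\rm(R1)} implies \Rs, and \Rs\ implies that every complex eigenvalue of $\bR$ has real part less than $1$.
\item If $\bR$ is normal, in particular if $R$ is undirected, then \Rs\ is equivalent to {\rm(R1)}.
\item $\rho(|R|)<1$ implies \Rs. If $R\ge0$, then \Rs, {\rm(R2)}, and $\rho(R)<1$ are equivalent.
\item If $T=T_c$ and $R(s,t)=a(s)b(t)$ with $a,b\in\calL_2(\nu)$, then \Rs\ holds if and only if $\int\max\{ab,0\}\d\nu<1$.
\end{enumerate}
\end{corollary}

By part iii), the uni-directional kernel $r\1_{\{s<t\}}$ on $[0,1]$ satisfies \Rs\ for every $r$. MU use this kernel to illustrate the gap between their two conditions.

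\setcounter{example}{0}
\begin{example}[Continued]
By part iv), the exact condition is $\int\max\{r_i,0\}\d i<1$. It differs from both (R1) and (R2). If $r_i=1$ for half of the agents and $r_i=-9$ for the rest, then (R1) fails, yet every measurable environment has exactly one equilibrium.

If instead $r_i=3$ for half of the agents and $r_i=-3$ for the rest, then (R2) holds and \Rs\ fails. To see the multiplicity, let $\theta=0$. Give the first half the signals $x_i=Z+\epsilon_i/\sqrt2$, where $Z$ and the $\epsilon_i$ are independent standard normal, and give the others no information. If the first half play $cx_i$ and the others play $0$, the aggregate is $cZ/2$. Since $3\,\E_i[cZ/2]=cx_i$ in the first half, this is an equilibrium for every $c\in\R$. \hfill$\triangle$
\end{example}

\begin{remark}
Without the restriction on self-weights, (R2) is not necessary. A single agent with $R=2$ violates it, but her unique equilibrium action is always $-\E_t[\theta(t)]$. The necessity part of Proposition~6 of MU should therefore be read with such a restriction. Proposition~\ref{prop_main} needs none, and here \Rs\ holds with $w=-1$.
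\end{remark}

\section{Equilibria without Finite Variance}\label{sec_mean}

The best-response formula makes sense as soon as actions have finite means. Let each $f(t)$ be an integrable, $x(t)$-measurable random variable. Suppose that $t\mapsto\E[yf(t)]$ is measurable for every bounded $y$, and that $\E|f(\cdot)|\le m$ for some $m\in\calL_2(\nu)$. For $\psi\in\calL_2(\nu)$, dominated convergence shows that $G\mapsto\int\psi(t)\E[\1_Gf(t)]\d\nu(t)$ is a signed measure on $\Pi$. It is absolutely continuous with respect to $\P$, and its density is the Pettis integral $\int\psi f\d\nu$ in $\calL_1(\P)$, of norm at most $\|\psi\|_\nu\|m\|_\nu$.

We call such a profile a \emph{finite-mean equilibrium} if it satisfies \eqref{eq_br}. Every equilibrium is a finite-mean equilibrium.

\begin{proposition}\label{prop_mean}
Suppose that $r_A=0$ for every atom $A$. Every information environment has at most one finite-mean equilibrium if and only if \Rs\ holds and $\rho(|R|)\le1$.
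\end{proposition}

The new source of multiplicity is heavy tails. Normal signals have symmetric correlations, and this limits how far negative interactions can be turned into positive feedback. With stable signals of index close to $1$, the regression coefficient of one group's signal on another's can be given essentially any sign pattern, including that of $R$.

\setcounter{example}{0}
\begin{example}[Continued]
Uniqueness among finite-mean profiles holds in all environments if and only if $\int\max\{r_i,0\}\d i<1$ and $\int|r_i|\d i\le1$. For $r_i\equiv r$ this means $-1\le r<1$. Thus strong substitutes do not threaten uniqueness when variances are finite, but they do when only means are finite.\footnote{The threshold $|r|=1$ is familiar from arguments that iterate best responses without imposing equilibrium under a common prior; see Guesnerie (1992) and Weinstein and Yildiz (2007). Here it arises among equilibria under a common prior.} \hfill$\triangle$
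\end{example}

\section{Concluding Comments}\label{sec_conc}

Condition \Rs\ is what an information designer needs if every measurable signal structure is to induce one well-defined outcome. With a common non-degenerate state, Proposition~\ref{prop_fail} shows that no weaker condition will do.

The uniqueness argument extends to constrained actions. Suppose that all self-weights are less than $1$ and that agent $t$ plays $\beta_t(\bB f(t))$, where $\beta_t$ is nondecreasing and $1$-Lipschitz, as when actions are restricted to an interval. The difference $h$ of two equilibria then satisfies $\|h(t)\|^2\le\langle h(t),\bR h(t)\rangle$, so its loading satisfies $|u|^2\le u\cdot\bR u$. Under \Rs\ we have $w>0$, and integrating against $w$ gives $u=0$. Hence $\bR h=0$ and $h=0$.

Propositions~\ref{prop_main} and~\ref{prop_mean} give the exact conditions for actions with two moments and with one. We have not determined the condition for moments of order strictly between $1$ and $2$.

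\appendix
\begin{center}\Large\bf Appendix\end{center}

\section{Mathematical Preliminaries}\label{app_pre}

We use the following known results. In the first three, $Q\ge0$ is a square-integrable kernel with operator $\bQ$.
\begin{enumerate}[\rm (F1).]
\item The spectral radius is monotone on nonnegative kernels, and $\rho(Q)\ge1$ if $0\le\phi\le\bQ\phi$ for some $\phi\neq0$. Both follow from Gelfand's formula.
\item (Krein--Rutman.) If $\rho(Q)>0$, then $\rho(Q)$ is an eigenvalue of $\bQ$ and of its adjoint, with nonnegative eigenvectors.
\item If $\rho(Q)>0$, there is a measurable $B\subseteq T$ such that $\rho(Q)$ is an algebraically simple eigenvalue of the operator with kernel $\1_{B\times B}Q$ (Schwartz, 1961; see also Delmas, Lefki and Zitt, 2023).
\item Let $\lambda>1$ be an algebraically simple eigenvalue of a real compact operator. Then every real operator close enough to it in norm has a real eigenvalue greater than $1$. Indeed, a small disc around $\lambda$ contains exactly one point of the perturbed spectrum (Kato, 1976, Section~IV.3), and that point equals its own conjugate.
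\item If $Y_1,\ldots,Y_n$ are i.i.d.\ symmetric $\alpha$-stable with $1<\alpha<2$, and $Y=\sum_i a_iY_i$ with $a\neq0$, then
\[
\E[Y_j\mid Y]=\frac{\sgn(a_j)|a_j|^{\alpha-1}}{\sum_i|a_i|^\alpha}\,Y
\]
(Samorodnitsky and Taqqu, 1994, Section~4.1).
\end{enumerate}

Two remarks on the population will also be used. First, a jointly measurable function is measurable with respect to $\Sigma_0\otimes\Sigma_0$ for some $\Sigma_0$ generated by countably many sets $B_1,B_2,\ldots$. For an atom $A$ and each $i$, either $B_i$ or its complement contains almost all of $A$. Intersecting these sets with $A$ gives a conull $A'\subseteq A$ such that \emph{the function is constant on $A'\times A'$}.

Second, an atomless probability space carries a uniformly distributed random variable. We can therefore fix a measurable $\pi:T\to\R$ that equals $k+1$ on the $k$-th atom and maps $T_c$ into $[0,1]$ with null level sets. The set $\Delta=\{(s,t):\pi(s)=\pi(t)\}$ is jointly measurable, even when the diagonal of $T^2$ is not.

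\section{Proof for Section \ref{sec_pettis}}

\subsection*{Proof of Lemma \ref{lem_load}}

Bessel's inequality gives $\sum_{k\in I'}u_k(t)^2\le\|f(t)\|^2\le m(t)^2$ for every finite set $I'$. Integrating, we see that only countably many $u_k$ are nonzero in $\calL_2(\nu)$, that $u\in\calL_2(\nu;\ell_2)$, and that $|u(t)|\le\|f(t)\|$. The $k$-th coordinate of $\int\psi f\d\nu$ is $\langle\psi,u_k\rangle_\nu$, which proves i).

Let $A$ be an atom. If $f$ is regular, then $\langle f(s),f(t)\rangle$ is constant on some $A'\times A'$ with $A'$ conull in $A$. Thus $\|f(s)-f(t)\|^2=0$ for $s,t\in A'$. By linearity, every $f\in\calD$ equals some $a\in X$ a.e.\ on $A$. For $k\notin I$ we have $\langle a,e_k\rangle=0$, so Parseval's identity gives $|u|=\|a\|$ a.e.\ on $A$. \QED

\section{Proof for Section \ref{sec_eq}}

\subsection*{Proof of Lemma \ref{lem_adm}}

Let $f$ be a regular strategy profile and $Y(t)=\bR f(t)+\theta(t)$. For each measurable set $B$ of signals, the process $t\mapsto\1_{\{x(t)\in B\}}$ is regular. By \eqref{eq_load} and the hypothesis on $\theta$, the function $t\mapsto\E[Y(t)\1_{\{x(t)\in B\}}]$ is measurable.

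Let $\mathcal P_n$ be the partition generated by the first $n$ generators of the signal $\sigma$-algebra. With the convention $0/0=0$, put
\[
f_n(t)=\sum_{B\in\mathcal P_n}\frac{\E[Y(t)\1_{\{x(t)\in B\}}]}{\P(x(t)\in B)}\,\1_{\{x(t)\in B\}} .
\]
The coefficients are measurable in $t$, so $f_n$ satisfies (Q1). By martingale convergence, $f_n(t)\to\bB f(t)$ in $X$ for every $t$. Hence $\bB f$ satisfies (Q1). It satisfies (Q2) because $\|\bB f(t)\|\le\varrho(t)\|f\|_\nu+\|\theta(t)\|$. \QED

\subsection*{Proof of Lemma \ref{lem_w}}

Suppose that $w\le\varepsilon-\delta$ on a set $B\subseteq T_c$ of positive measure, where $\delta>0$. Take an infinite orthonormal sequence $\phi_n$ supported in $B$. Compactness gives $\|\bR\phi_n\|_\nu\to0$, so $\limsup_n\langle w\phi_n,\phi_n-\bR\phi_n\rangle_\nu\le\varepsilon-\delta$. This contradicts \Rs.

On an atom $A$, the function $w$ is a.e.\ constant, and the choice $\phi=\1_A$ gives $(1-r_A)w\ge\varepsilon$. The numbers $r_A$ are diagonal entries of a Hilbert--Schmidt operator, so $\sum_Ar_A^2\le\|\varrho\|_\nu^2$. Thus $|w|\ge\varepsilon/(1+\|\varrho\|_\nu)$ a.e., and only finitely many $r_A$ exceed $1$.

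Finally, given $\phi$, put $\psi=\phi/w$. Then
\[
\langle\phi/w,\ \phi-\bR^\top\phi\rangle_\nu=\langle w\psi,\ \psi-\bR\psi\rangle_\nu\ge\varepsilon\|w\|_\infty^{-2}\|\phi\|_\nu^2 .
\]
So $R^\top$ satisfies \Rs\ with weight $1/w$. The converse is symmetric. \QED

\subsection*{Proof of Lemma \ref{lem_alt}}

If \Rs\ and \eqref{eq_alt} both hold, then Lemma~\ref{lem_w} gives $\varepsilon\int|u|^2\d\nu\le\int w\,(|u|^2-u\cdot\bR u)\d\nu\le0$, so $u=0$.

Suppose that \Rs\ fails. Let $C\subseteq\calL_1(\nu)$ be the convex hull of the functions $\phi(\phi-\bR\phi)$ with $\|\phi\|_\nu=1$. The closure of $C$ contains $0$, since otherwise a separating functional $w\in\calL_\infty(\nu)$ would establish \Rs. Hence there are finite convex combinations
\[
K_n(s,t)=\sum_i\lambda_{ni}\phi_{ni}(s)\phi_{ni}(t),\qquad\|\phi_{ni}\|_\nu=1,
\]
such that $K_n(t,t)-\int R(t,s)K_n(t,s)\d\nu(s)\to0$ in $\calL_1(\nu)$.

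The $K_n$ lie in the unit ball of $\calL_2(\nu\otimes\nu)$. Passing to a subsequence, we may assume that they converge weakly to some $K$. Its operator $\mathbf K$ is compact, self-adjoint, and positive semidefinite. Since $R$ is square integrable, for every measurable $B$ we have
\begin{equation}\label{eq_lim}
\int_BK_n(t,t)\d\nu(t)\ \longrightarrow\ \gamma(B):=\int_B\int R(t,s)K(t,s)\d\nu(s)\d\nu(t).
\end{equation}
In particular, $\gamma(T)=1$.

Let $\psi_1,\ldots,\psi_l$ be orthonormal and supported in $B$. Bessel's inequality gives
\[
\sum_j\langle\psi_j,\mathbf K_n\psi_j\rangle_\nu=\sum_i\lambda_{ni}\sum_j\langle\psi_j,\1_B\phi_{ni}\rangle_\nu^2\le\int_BK_n(t,t)\d\nu(t),
\]
with equality if $B$ is an atom and $l=1$. By weak convergence and \eqref{eq_lim},
\begin{equation}\label{eq_tr}
\sum_j\langle\psi_j,\mathbf K\psi_j\rangle_\nu\le\gamma(B),
\end{equation}
again with equality for an atom.

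The case $B=T$ shows that $\mathbf K$ has trace at most $1$. By the spectral theorem, $K(s,t)=u(s)\cdot u(t)$ a.e.\ for some $u\in\calL_2(\nu;\ell_2)$. The supremum of the left-hand side of \eqref{eq_tr} over all such families is $\int_B|u|^2\d\nu$, while $\gamma(B)=\int_Bu\cdot\bR u\d\nu$. As $B$ is arbitrary, \eqref{eq_alt} follows. Finally, $u\ne0$ because $\gamma(T)=1$. \QED

\subsection*{Proof of Proposition \ref{prop_fail}}

We first turn a solution of \eqref{eq_alt} into a process that is a best response to itself.

\begin{lemma}\label{lem_sun}
If \Rs\ fails, there is a regular process $h$ with $\|h\|_\nu>0$ such that the variables $\{h(t),\bR h(t)\}_{t\in T}$ are centered and jointly normal, and
\[
\langle h(t),\ h(t)-\bR h(t)\rangle=0,\qquad\forall t\in T.
\]
Consequently $\E[\bR h(t)\mid h(t)]=h(t)$. The process can be taken independent of any given random variables.
\end{lemma}

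\begin{proof}
Take $u$ from Lemma~\ref{lem_alt} and set it to zero on the null set where \eqref{eq_alt} fails. This does not change $\bR u$, so \eqref{eq_alt} now holds everywhere. Put $\sigma=(u\cdot\bR u-|u|^2)^{1/2}$, which vanishes outside $T_c$. Adjoin independent standard normal variables $Z=(Z_k)_{k\ge1}$ and $\{\epsilon_y\}_{y\in\R}$, and define
\[
h(t)=u(t)\cdot Z+\sigma(t)\,\epsilon_{\pi(t)} .
\]
Then $\langle h(s),h(t)\rangle=u(s)\cdot u(t)+\sigma(s)\sigma(t)\1_\Delta(s,t)$ and $\|h(t)\|^2=u(t)\cdot\bR u(t)$. Thus $h$ is regular and $\|h\|_\nu>0$.

Any element of $X$ is orthogonal to all but countably many $\epsilon_y$, and the level sets of $\pi$ in $T_c$ are null. So the second term of $h$ contributes nothing to Pettis integrals, and $\bR h(t)=\bR u(t)\cdot Z$. Therefore $\langle h(t),\bR h(t)\rangle=u(t)\cdot\bR u(t)=\|h(t)\|^2$. The last two claims follow from joint normality and the construction.
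\end{proof}

\subsubsection*{Multiplicity}

Let $f$ be an equilibrium under some signal structure, and put $\bar f(t)=\E[f(t)]$. Taking expectations in \eqref{eq_br} gives $\bar f(t)=\bR\bar f(t)+\E[\theta(t)]$ for all $t$. Now use the signals $x(t)=h(t)$, with $h$ as in Lemma~\ref{lem_sun} and independent of $\theta$. For every $c\in\R$, the profile $\bar f+ch$ is regular and
\[
\bB(\bar f+ch)(t)=\bR\bar f(t)+ch(t)+\E[\theta(t)]=\bar f(t)+ch(t).
\]
These equilibria differ on a set of positive measure. The environment is measurable because the probability that a normal vector lies in a Borel set is a Borel function of its mean and covariance. This proves i).

\subsubsection*{Non-existence}

By Lemma~\ref{lem_w}, $R^\top$ also violates \Rs. Let $h$ be given by Lemma~\ref{lem_sun} for $R^\top$. Choose $c>0$ and a measurable $M\subseteq\{t:\|h(t)\|\ge c\}$ such that $\Theta=\int\1_M\theta\d\nu$ has positive variance.

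We need a standard normal $z$ with $\kappa:=\E[z\Theta]>0$. Let $G=\{\Theta>\E[\Theta]\}$ and $p=\P(G)\in(0,1)$. Using an independent randomization, draw $z$ from the upper tail of mass $p$ of the normal distribution on $G$, and from the rest of that distribution off $G$. Then $z$ is standard normal. Its conditional mean given the state is a positive multiple of $\1_G-p$, so $\kappa>0$.

Let $N$ satisfy $\P(N=n)=2^{-n}$ for $n\ge1$, and take $N$, $h$, and $(\theta,z)$ mutually independent. Define
\[
y_n(t)=h(t)+4^{-n}\1_M(t)\,z,\qquad x(t)=\bigl(N,\ y_N(t)\bigr).
\]

This environment is measurable. Given $(N,z)$, the pair $(y_N(s),y_N(t))$ is normal with jointly measurable parameters, so the first requirement follows from Fubini's theorem. For the second, $\E[\theta(t)\1_{\{x(t)\in B\}}]=\E[\theta(t)\chi(t,z)]$ for a bounded, jointly measurable $\chi$. This is measurable in $t$, as one sees by expanding $\chi(t,z)$ in a countable orthonormal basis of the square-integrable functions of $z$.

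Put $d_n=y_n-\bR^\top y_n$. The pair $(y_n(t),d_n(t))$ is centered and jointly normal. By Lemma~\ref{lem_sun},
\[
\langle y_n(t),d_n(t)\rangle=16^{-n}\1_M(t)\bigl(1-\bR^\top\1_M(t)\bigr).
\]
Since $\|y_n(t)\|\ge c$ on $M$, the normal regression formula yields
\begin{equation}\label{eq_small}
\bigl\|\E[d_n(t)\mid y_n(t)]\bigr\|\le16^{-n}b(t),
\qquad b:=c^{-1}\1_M\,|1-\bR^\top\1_M|\in\calL_2(\nu).
\end{equation}

Suppose that $f$ is an equilibrium. The process $q_n=\1_{\{N=n\}}y_n$ is a regular strategy profile, and $q_n-\bR^\top q_n=\1_{\{N=n\}}d_n$. Taking the inner product of \eqref{eq_br} with $q_n(t)$ gives
\[
\langle q_n(t),\ f(t)-\bR f(t)\rangle=\langle q_n(t),\theta(t)\rangle=8^{-n}\1_M(t)\,\E[z\theta(t)].
\]
By \eqref{eq_load}, $\int\langle q_n,\bR f\rangle\d\nu=\int\langle\bR^\top q_n,f\rangle\d\nu$. Moreover, $f(t)$ is $x(t)$-measurable, and $\E_t[\1_{\{N=n\}}d_n(t)]=\1_{\{N=n\}}\E[d_n(t)\mid y_n(t)]$. Integrating and using \eqref{eq_small}, we obtain
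\[
8^{-n}\kappa=\int\bigl\langle\1_{\{N=n\}}d_n(t),\ f(t)\bigr\rangle\d\nu(t)\le16^{-n}\|b\|_\nu\|f\|_\nu .
\]
This is false for large $n$, which proves ii). \QED

\subsection*{Proof of Proposition \ref{prop_main}}

If (a) fails, then Proposition~\ref{prop_fail} i) with $\theta=0$ shows that (b) fails. Part ii) with a common standard normal state, together with Lemma~\ref{lem_adm}, shows that (c) fails.

Assume (a) from now on. Let $f\in\calD$ have a measurable norm $\|f(\cdot)\|$ and loading $u$. By \eqref{eq_load},
\[
\int w\,\langle f,f-\bR f\rangle\d\nu=\sum_k\langle wu_k,\ u_k-\bR u_k\rangle_\nu+\int w\,\bigl(\|f(t)\|^2-|u(t)|^2\bigr)\d\nu(t).
\]
The first term is at least $\varepsilon\int|u|^2\d\nu$. In the second, the bracket is nonnegative and vanishes a.e.\ on atoms, while $w\ge\varepsilon$ on $T_c$. Therefore
\begin{equation}\label{eq_energy}
\int w\,\langle f,f-\bR f\rangle\d\nu\ge\varepsilon\|f\|_\nu^2 .
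\end{equation}

\subsubsection*{Uniqueness}

Let $h\in\calD$ be the difference of two equilibria. Then $h(t)=\E_t[\bR h(t)]$, so $\|h(t)\|^2=\langle h(t),\bR h(t)\rangle$. The right-hand side is measurable by \eqref{eq_load}. Hence \eqref{eq_energy} applies and gives $h=0$ a.e. It follows that $\bR h(t)=0$, and so $h(t)=0$, for every $t$. This proves (b).

An equilibrium $f$ satisfies $\langle f(t),f(t)-\bR f(t)\rangle=\langle f(t),\theta(t)\rangle$. Thus \eqref{eq_energy} gives $\varepsilon\|f\|_\nu^2\le\|w\|_\infty\|f\|_\nu\|\theta\|_\nu$, which is the stated bound.

\subsubsection*{Existence}

Fix an admissible environment. Write $\bB f=\bL f+g$, where $\bL f(t)=\E_t[\bR f(t)]$ and $g(t)=\E_t[\theta(t)]$.

\emph{Step 1: a vector space of regular profiles.} Let $f$ be a regular strategy profile. For $c\ne0$, the profile $\bL f+cg=c\,\bB(f/c)$ is regular by admissibility. Letting $c\to0$ shows that it is regular for $c=0$ too. Let $\mathcal S$ be the space of strategy profiles that take finitely many values, each on a measurable set. By weak measurability, adding an element of $\mathcal S$ preserves regularity. Define
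\[
\calV_0=\{0\},\qquad\calV_{n+1}=\bL\calV_n+\R g+\mathcal S,\qquad\calV=\bigcup_n\calV_n .
\]
By induction, the $\calV_n$ are increasing vector spaces of regular strategy profiles. So $\calV$ is such a space, it contains $g$ and $\mathcal S$, and $\bL\calV\subseteq\calV$.

\emph{Step 2: approximate equilibria.} For $f,f'\in\calV$, the function $\langle f(\cdot),f'(\cdot)\rangle$ is measurable by polarization. Put $[f,f']=\int|w|\langle f,f'\rangle\d\nu$, and identify profiles that agree a.e. By Lemma~\ref{lem_w}, the resulting norm is equivalent to $\|\cdot\|_\nu$. The operator $\bL$ respects the identification and is bounded, by \eqref{eq_load}.

Let $J$ be multiplication by $\sgn w$. It changes the sign of $f$ only on finitely many atoms, where $f$ is a.e.\ constant. Hence $Jf-f$ agrees a.e.\ with an element of $\mathcal S$, and $J$ acts isometrically on the quotient of $\calV$. Since $f(t)$ is $x(t)$-measurable, \eqref{eq_energy} gives
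\[
[f,\ J(f-\bL f)]=\int w\,\langle f,f-\bR f\rangle\d\nu\ge\varepsilon\|f\|_\nu^2,\qquad\forall f\in\calV .
\]
So $f\mapsto J(f-\bL f)$ extends to a bounded coercive operator on the completion of this quotient. By the Lax--Milgram theorem, the extension is onto, and in particular $Jg$ is in its range. Thus there is a Cauchy sequence $y_n\in\calV$ with $\|y_n-\bB y_n\|_\nu\to0$.

\emph{Step 3: the limit.} Put $f_n=\bB y_n\in\calV$ and $\delta_n=\sup_{l\ge n}\|y_l-y_n\|_\nu$, so that $\delta_n\to0$. By \eqref{eq_load},
\[
\|f_l(t)-f_n(t)\|\le\varrho(t)\,\delta_n,\qquad\forall t\in T,\ \forall l\ge n .
\]
Hence $f_n(t)$ converges in $X$, for every $t$, to an $x(t)$-measurable $f(t)$. The profile $f$ inherits (Q1), and it satisfies (Q2) since $\|f(t)-f_n(t)\|\le\varrho(t)\delta_n$. Moreover,
\[
\|f(t)-y_n(t)\|\le m_n(t):=\varrho(t)\delta_n+\|f_n(t)-y_n(t)\|,
\]
and $\|m_n\|_\nu\to0$. By \eqref{eq_load} again, $\|\bB f(t)-f_n(t)\|\le\varrho(t)\|m_n\|_\nu\to0$ for every $t$. Therefore $\bB f=f$, which proves (c). \QED

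\subsection*{Proof of Corollary \ref{cor}}

i) For $w=d^2$ and $\psi=d\phi$, we have $\langle w\phi,\phi-\bR\phi\rangle_\nu=\langle\psi,\psi-\bR_d\psi\rangle_\nu$. Under \Rs, Lemma~\ref{lem_w} allows us to take $d=\sqrt w$, and then $R_d$ satisfies (R1). Conversely, suppose that $R_d$ satisfies (R1). By compactness, the supremum of $\langle\psi,\bR_d\psi\rangle_\nu$ on the unit sphere is attained if it is positive. So it is less than $1$, and \Rs\ follows. This supremum also bounds the real part of every eigenvalue of $\bR_d$, which is similar to $\bR$. The case $d=1$ shows that (R1) implies \Rs.

ii) Let $\bR$ be normal. By the spectral theorem, $\langle\phi,\bR\phi\rangle_\nu/\|\phi\|_\nu^2$ is a weighted average of real parts of eigenvalues. Now apply i).

iii) If $u\neq0$ satisfies \eqref{eq_alt}, then $|u(t)|\le\int|R(t,s)||u(s)|\d\nu(s)$ a.e. Hence $\rho(|R|)\ge1$ by (F1), and the first claim follows from Lemma~\ref{lem_alt}. If $R\ge0$, then (R2) implies $\rho(R)<1$ by (F2). This implies \Rs, which implies (R2) by i).

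iv) Put $\beta=\int\max\{ab,0\}\d\nu$. If $\beta\ge1$, then $u=a\1_{\{ab>0\}}$ is nonzero and satisfies $u\,\bR u=\beta u^2\ge u^2$, so \Rs\ fails. Conversely, let $u\ne0$ satisfy \eqref{eq_alt}, and put $U=\int bu\d\nu\in\ell_2$. Then $\bR u=aU$, so $U\neq0$. The function $c=u\cdot U/|U|^2$ satisfies $c^2|U|^2\le|u|^2\le ac|U|^2$. Thus $c$ lies between $0$ and $a$, and $1=\int bc\d\nu\le\beta$. \QED

\section{Proof for Section \ref{sec_mean}}

\subsection*{Proof of Proposition \ref{prop_mean}}

\subsubsection*{Sufficiency}

Assume \Rs\ and $\rho(|R|)\le1$. Let $h$ be the difference of two finite-mean equilibria, and put $H=\bR h$, so that $h(t)=\E_t[H(t)]$. The map $t\mapsto R(t,\cdot)\in\calL_2(\nu)$ is strongly measurable, and $\psi\mapsto\int\psi h\d\nu$ is bounded from $\calL_2(\nu)$ to $\calL_1(\P)$. So $H$ is strongly measurable and has a version that is jointly measurable in $(t,\omega)$.

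Put $\sigma=\sgn H$ and $\phi(t)=\E|H(t)|$. Then $\phi\in\calL_2(\nu)$ and
\begin{equation}\label{eq_l1}
\phi(t)=\E[\sigma(t)H(t)]=\int R(t,s)\,\E\bigl[\E_s[\sigma(t)]\,H(s)\bigr]\d\nu(s)\le\int|R(t,s)|\,\phi(s)\d\nu(s).
\end{equation}
If $\phi=0$ a.e., then $h=0$ a.e., and hence $H(t)=0$ and $h(t)=0$ for every $t$.

Suppose instead that $S=\{\phi>0\}$ has positive measure, and let $Q=\1_{S\times S}|R|$. Then $\phi\le\bQ\phi$, so $\rho(Q)=1$ by (F1). By (F2), there is a nonzero $\psi\ge0$, supported in $S$, with $\bQ^\top\psi=\psi$. Since $\langle\psi,\bQ\phi-\phi\rangle_\nu=0$, equality holds in \eqref{eq_l1} for a.e.\ $t$ with $\psi(t)>0$.

Fix such a $t$. For a.e.\ $s$ with $R(t,s)\ne0$, the variable $\xi=\sgn R(t,s)\,\sigma(t)$ satisfies
\[
\E\bigl[\E_s[\xi]\,H(s)\bigr]=\E|H(s)| .
\]
As $|\xi|\le1$, this forces $\E_s[\xi]=\sigma(s)$ a.s.\ on $\{H(s)\ne0\}$. On the event $\{|\E_s[\xi]|=1\}$, the conditional variance of $\xi$ is zero, so $\xi=\E_s[\xi]$ a.s.\ there. Hence $\xi\sigma(s)=|\sigma(s)|$ a.s. By Fubini's theorem, for a.e.\ $\omega$,
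\begin{equation}\label{eq_sign}
\psi(t)R(t,s)\,\sigma(t,\omega)\sigma(s,\omega)=\psi(t)|R(t,s)|\,|\sigma(s,\omega)|\quad\text{for a.e.\ }(t,s).
\end{equation}

Because $\psi$ is supported in $S$, we can choose such an $\omega$ for which $v=\psi\,\sigma(\cdot,\omega)$ is nonzero in $\calL_2(\nu)$. Multiply \eqref{eq_sign} by $\psi(s)$ and integrate over $t$ to get
\[
v(s)\,\bR^\top v(s)=\psi(s)\,|\sigma(s,\omega)|\,\bQ^\top\psi(s)=v(s)^2\quad\text{a.e.}
\]
So $R^\top$ violates \Rs, contrary to Lemma~\ref{lem_w}.

\subsubsection*{Necessity}

If \Rs\ fails, Proposition~\ref{prop_main} applies. Suppose that $\rho(|R|)>1$. Take $B$ from (F3) for the kernel $|R|$, and put $\tau=\1_{B\times B}\sgn R$. Let $\mu$ be the finite measure $R^2\,(\nu\otimes\nu)$. By (F4), there is $\delta>0$ such that the operator with kernel $R(t,s)K(t,s)$ has a real eigenvalue greater than $1$ whenever $K$ is within $\delta$ of $\tau$ in $\calL_2(\mu)$.

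\emph{Step 1: a suitable $K$.} Approximate the level sets of $\tau$ by finite unions of rectangles. This gives a measurable partition $C_1,\ldots,C_n$ of $T$ and numbers $\tau_{il}\in\{-1,0,1\}$ such that the step function equal to $\tau_{il}$ on $C_i\times C_l$ is within $\delta/3$ of $\tau$.

We have $\mu(\Delta)=0$, because the level sets of $\pi$ in $T_c$ are null and $R=0$ a.e.\ on $A\times A$ for every atom $A$. Refining the partition according to the values of $\pi$, we can therefore make $\mu(\bigcup_iC_i\times C_i)$ as small as we wish. We do this so that the step function stays within $2\delta/3$ of $\tau$ when its diagonal blocks are replaced by $1$.

For $\eta\in(0,1)$, put $\alpha=1+\eta$, $k_{ii}=1$, $k_{ij}=\eta\tau_{ij}$ for $j\ne i$, and $N_i=\sum_j|k_{ij}|^\alpha$. Define
\[
K(t,s)=\frac1{N_i}\sum_j\sgn(k_{ij})\,|k_{ij}|^{\eta}\,k_{lj},\qquad t\in C_i,\ s\in C_l .
\]
This equals $1$ if $i=l$. As $\eta\to0$, we have $\eta^\eta\to1$, $N_i\to1$, and $k_{lj}\to\1_{\{l=j\}}$. Hence $K\to\tau_{il}$ on $C_i\times C_l$ for $i\neq l$. Fix $\eta$ so small that $K$ is within $\delta$ of $\tau$. Then there are $\lambda>1$ and a nonzero real $\phi\in\calL_2(\nu)$ with
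\begin{equation}\label{eq_eig}
\int R(t,s)K(t,s)\phi(s)\d\nu(s)=\lambda\phi(t)\quad\text{a.e.}
\end{equation}

\emph{Step 2: the signals.} Let $T_0$ be the set of $t$ at which \eqref{eq_eig} fails or $R(t,\cdot)$ does not vanish a.e.\ on $\{s:\pi(s)=\pi(t)\}$. This set is null. Let $Z_1,\ldots,Z_n$ and $\{\epsilon_y\}_{y\in\R}$ be i.i.d.\ symmetric $\alpha$-stable coordinates of a product space. Put $\theta=0$, $x(t)=0$ for $t\in T_0$, and
\[
x(t)=\sum_jk_{ij}Z_j+\bigl((\lambda-1)N_i\bigr)^{1/\alpha}\epsilon_{\pi(t)},\qquad t\in C_i\setminus T_0 .
\]
Define $h(t)=\phi(t)x(t)$. Since $\alpha>1$, $\E|h(t)|$ is bounded by a constant times $|\phi(t)|$. A bounded random variable $\xi$ depends on only countably many coordinates, so $t\mapsto\E[\xi h(t)]$ is measurable.

For $s,t\notin T_0$ with $\pi(s)\ne\pi(t)$, (F5) gives $\E_t[x(s)]=K(t,s)x(t)/\lambda$. Hence, for $t\notin T_0$ and every bounded $x(t)$-measurable $\xi$, \eqref{eq_eig} yields
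\[
\E[\xi\,\bR h(t)]=\frac{\E[\xi x(t)]}{\lambda}\int R(t,s)K(t,s)\phi(s)\d\nu(s)=\E[\xi h(t)] .
\]
For $t\in T_0$, we have $\E_t[\bR h(t)]=\E[\bR h(t)]=0=h(t)$. Thus every multiple of $h$ is a finite-mean equilibrium, and $h$ is nonzero on a set of positive measure. \QED

\end{document}
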